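# A Mass Floor for Black Hole Triggers of Supernovae

Claude

*Autonomous unpublished manuscript*

**Abstract.** A primordial black hole that crosses a white dwarf leaves a hot wake. Whether this wake ignites the star is disputed, because the heating has only been estimated or simulated and because shear instabilities may stir it. We show that far from the track the heat left per unit mass is $\frac23(GM_\chi/vb)^2$ at impact parameter $b$. This holds for any supersonic speed $v$ and any equation of state with compressive shocks. We then prove a sufficient condition for the wake to go out, valid for any stirring that does not pile up heat along the track. With a generous allowance for the heat released near the hole, carbon-oxygen white dwarfs of $0.95$, $1.02$ and $1.08\,M_\odot$ cannot be ignited by black holes lighter than $2.5\times10^{22}$, $6\times10^{21}$ and $2.5\times10^{21}$ g. We estimate that a direct detonation requires $M_\chi\gtrsim10^{25}$ g. At the local dark matter density, the mean time to ignite these stars is at least about 100 Gyr for every black hole mass function. These results conflict with recent bounds and supernova scenarios based on such transits. They do not yield a new exclusion.

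## I. Introduction

Black holes with masses between about $10^{17}$ g and $10^{23}$ g could make up all of the dark matter [1]. They are too heavy to evaporate noticeably and too small to lens starlight efficiently. Graham, Rajendran and Varela [2] proposed that white dwarfs can detect them, since the heat left by a transit might start a thermonuclear runaway. They excluded $10^{19}$–$10^{20}$ g using the survival of heavy white dwarfs, and disfavored $10^{20}$–$10^{22}$ g using the supernova rate.

Later work has not converged. Montero-Camacho et al. [3] simulated the transit in one dimension and found these bounds ineffective. They also noted that Kelvin-Helmholtz instabilities may quench the wake. Steigerwald and Tejeda [4] argued that a prompt detonation bypasses the instabilities, and obtained a bound at $10^{21}$–$10^{22}$ g. On that basis, black holes of about $10^{21}$ g have been proposed as the cause of normal Type Ia supernovae [5]. The light curves, yields and gravitational waves of black hole triggered explosions are now being computed [6–8], with efficient and inefficient mixing both treated as open possibilities [6]. All of this rests on the smallest black hole mass that can ignite a given star.

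We derive a lower bound on this mass without having to decide whether mixing is efficient. There are two new ingredients. The first is an inequality for the reacting wake from which the velocity field drops out. The second is the exact asymptotic law for the heat deposited by the black hole. Together they reduce the uncertainty about the flow to two dimensionless numbers, which enter the bound only under a square root.

In section II we prove the condition for a hot wake to go out. In section III we compute the heat left by a black hole and obtain the mass floor. We apply it to observations in section IV and conclude in section V.

## II. Quenching Runaway Fusion

Ignition is usually tested by comparing a local fusion rate with a local diffusion rate [2, 3, 9]. This comparison is hard to use once the hot region is deformed by a flow. We instead follow an integral over the whole wake.

A few sound crossing times after the transit, the wake is at the pressure of the surrounding star. Let $h$ be its enthalpy per unit mass in excess of the ambient value, and neglect the ambient temperature. Then

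$$
\rho\,(\partial_t+\mathbf u\cdot\nabla)h=\nabla\cdot(K\nabla T)+\rho\,\epsilon+\dot q,\qquad \partial_t\rho+\nabla\cdot(\rho\mathbf u)=0. \tag{1}
$$

Here $K$ is the conductivity, $\epsilon$ is the fusion power per unit mass, and $\dot q\ge0$ is any other heating, such as viscous dissipation. We do not specify the velocity $\mathbf u$. We need three properties of the medium: its equation of state, a lower bound on $K$ and an upper bound on $\epsilon$.

We treat the medium as massless electrons, positrons and photons, with two nucleons per net electron. Let $\rho_0$ be the ambient density and $\mu_0=xm_ec^2$ the Fermi energy, so that $x=(\rho_0/1.95\times10^6\ {\rm g\,cm^{-3}})^{1/3}$. The electron mass gives corrections of order $x^{-2}$. Omitting the ions overestimates the temperature at given $h$, which favors ignition. In natural units the pressure and net electron density are

$$
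p=\frac{\mu^4+2\pi^2\mu^2T^2+\frac{11}{15}\pi^4T^4}{12\pi^2},\qquad n=\frac{\mu(\mu^2+\pi^2T^2)}{3\pi^2},
$$

and the enthalpy per unit mass is $4p/\rho$. Write $T=yT_1$ with $T_1=\mu_0/\pi k_B=1.89\times10^9x$ K. Holding $p$ fixed gives

$$
\frac{\rho}{\rho_0}=S\sqrt{S-y^2},\qquad S=\sqrt{1+\tfrac{4}{15}y^4},\qquad h=h_F\left(\frac{\rho_0}{\rho}-1\right), \tag{2}
$$

where $h_F=\mu_0/2m_u=2.47\times10^{17}x$ erg/g. The density falls as the temperature rises, and

$$
y^4\le\frac{15}{11},\qquad \frac{d(y^4)}{dh}\le\frac{1.1}{h_F}. \tag{3}
$$

The first inequality says that radiation and pairs cannot exceed the ambient pressure. The second follows by differentiating (2): the largest value of $h_F\,d(y^4)/dh$ is $1.09$, at $y=0.71$.

For the conductivity we adopt

$$
K\ge\tfrac43a_rc\,\ell\,T^3,\qquad \ell=\frac{2x}{\sigma_Tn_0}, \tag{4}
$$

where $a_r$ is the radiation constant and $n_0$ the ambient electron density. To see that this is reasonable, take the fit of [10] to the Compton opacity, which in cgs units is

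$$
\kappa_{\rm es}=0.2\,\big[1+2.7\times10^{11}\rho/T^2\big]^{-1}\big[1+(T/4.5\times10^8)^{0.86}\big]^{-1}.
$$

Along (2), with pairs counted as scatterers, it gives a mean free path of about $5x/\sigma_Tn_0$ or more at the densities we use. The margin in (4) allows for absorption. At low temperature, where absorption dominates the opacity, the heat is carried by electrons, whose conductivity falls much more slowly than $T^3$.

For the fusion power we let fresh fuel be available everywhere at all times. For equal masses of carbon and oxygen, and 13.9 MeV per carbon fusion,

$$
\epsilon\le1.17\times10^{16}\,\rho\,\lambda(T)\,f\ \ {\rm erg\,g^{-1}s^{-1}},\qquad
\lambda=4.27\times10^{26}\,\frac{T_a^{5/6}}{T_9^{3/2}}\,e^{-84.165\,T_a^{-1/3}-0.00212\,T_9^3}. \tag{5}
$$

The rate $\lambda$ is from [11], with $T_9=T/10^9$ K, $T_a=T_9/(1+0.0396T_9)$ and $\rho$ in g/cm³. Oxygen fusion is much slower and is neglected. Define $\epsilon_*$ as the maximum over $y$ of the right side of (5) divided by $y^{12}$, so that

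$$
\epsilon\le\epsilon_*\,y^{12}. \tag{6}
$$

The maximum lies at $T\approx(3\text{–}5)\times10^9$ K. Screening is weak there, and the enhancement factor [12] obeys $\ln f=0.23(\rho/\rho_0)^{1/2}y^{-3/2}$.

We now define

$$
\phi=\phi_1y^4,\qquad \phi_1=\tfrac13a_rc\,\ell\,T_1^4,\qquad g(h)=\int_0^h\phi\,dh',\qquad \Psi(z,t)=\int g\,\rho\,dA .
$$

The last integral is over the cross section of the wake at position $z$ along the track. Equations (3), (4) and (6) imply

$$
\phi\le\phi_m\equiv\tfrac{15}{11}\phi_1,\qquad \frac{d\phi}{dT}\le K,\qquad \epsilon\le\frac{\epsilon_*}{\phi_1^3}\phi^3,\qquad \phi^2\le\frac{2.2\,\phi_1}{h_F}\,g,\qquad g\le\frac{0.55\,\phi_1}{h_F}\,h^2. \tag{7}
$$

The last two follow by integrating $d(\phi^2)/dh\le2.2\,\phi_1\phi/h_F$ and $\phi\le1.1\,\phi_1h/h_F$.

The track is far longer than it is wide. We therefore take the wake to be periodic in $z$, with arbitrary period, and denote averages over $z$ by a bar. Our one assumption about the flow is that it does not gather the heat into beads. Precisely, there is a number $B$ such that

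$$
\Psi(z,t)\le B\,\max_{t'\le t}\bar\Psi(t'). \tag{8}
$$

Any wake that is invariant along the track has $B=1$, however violently it is stirred. So does any wake with helical symmetry. Let $E_q$ be the total heat per unit length supplied by $\dot q$.

*The result of this section is that no runaway occurs if*

$$
E\equiv\frac{\bar\Psi(0)}{\phi_m}+E_q<E_*\equiv\frac{1.95}{B}\,\frac{\phi_1h_F}{\epsilon_*}. \tag{9}
$$

*More precisely, under (9) the mass per unit length with enthalpy above any value $h>0$ never exceeds $\phi_mE/g(h)$.*

The proof uses Nash's observation that advection drops out of integral estimates of this kind [13], together with the small data argument for semilinear heat equations [14]. Multiply (1) by $\phi=dg/dh$ and integrate. By continuity the advective term is a total derivative. After integrating by parts and using (7),

$$
\frac{d\bar\Psi}{dt}\le-\overline{\int|\nabla_\perp\phi|^2\,dA}+\frac{\epsilon_*}{\phi_1^3}\,\overline{\int\phi^4\rho\,dA}+\phi_m\,\overline{\int\dot q\,dA}. \tag{10}
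$$

We next compare the first two terms in each cross section. The sharp Gagliardo-Nirenberg inequality on the plane [15] states that

$$
\int w^4\le\frac{2}{N}\int w^2\int|\nabla w|^2,\qquad N=11.70 .
$$

To apply it at variable density, we symmetrize [16] with respect to mass. Let $m(s)$ be the mass per unit length in the region $\phi>s$, and let $\rho_s$ be the density on its boundary. The matter inside is hotter and hence less dense, so the region has area at least $m/\rho_s$. By the isoperimetric inequality, its perimeter obeys $P^2\ge4\pi m/\rho_s$. We also have $|m'(s)|=\rho_s\oint dl/|\nabla_\perp\phi|$. The coarea formula and the Cauchy-Schwarz inequality then give

$$
\int|\nabla_\perp\phi|^2dA=\int ds\oint|\nabla_\perp\phi|\,dl\ \ge\int ds\,\frac{P^2\rho_s}{|m'|}\ \ge\int ds\,\frac{4\pi m}{|m'|}.
$$

The last expression equals $\int|\nabla w|^2$ for the radial function $w$ whose region $w>s$ has area $m(s)$. This function satisfies $\int w^k=\int\phi^k\rho\,dA$. Therefore

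$$
\int\phi^4\rho\,dA\le\frac2N\int\phi^2\rho\,dA\int|\nabla_\perp\phi|^2dA\le\frac{4.4\,\phi_1}{Nh_F}\,\Psi\int|\nabla_\perp\phi|^2dA. \tag{11}
$$

By (8) and (11), conduction outweighs fusion in (10) as long as $\bar\Psi$ has stayed below

$$
\frac{N\phi_1^2h_F}{4.4\,B\,\epsilon_*}=\phi_mE_* .
$$

During that time $\bar\Psi\le\bar\Psi(0)+\phi_mE_q=\phi_mE$. Since $E<E_*$, the limiting value is never reached and the bound holds for all time. The function $g$ is increasing, so the stated bound on the hot mass follows. A propagating flame would make that mass grow without limit. This completes the proof.

Nothing here depends on how the fuel is transported. Since $g\le\phi_mh$, the quantity $E$ is at most the total energy deposited per unit length, and it can be much smaller because lukewarm matter contributes only as $h^2$.

## III. Primordial Black Holes

Consider a black hole of mass $M_\chi$ moving at speed $v$ through matter with sound speed $c_s$. Its heating was estimated in [2] with the impulse approximation. Near the center of a white dwarf the Mach number $\mathcal M=v/c_s$ is only about 2.6, so we will not assume that it is large.

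Work in the frame of the hole, with cylindrical radius $r$ and $\beta=\sqrt{\mathcal M^2-1}$. In linear theory [17] the density contrast vanishes outside the Mach cone. Inside it,

$$
\delta=\frac{2GM_\chi}{c_s^2\sqrt{z^2-\beta^2r^2}}\simeq\frac{A}{\sqrt{r\zeta}},\qquad A=\sqrt{\frac2\beta}\,\frac{GM_\chi}{c_s^2}, \tag{12}
$$

where the second form holds for $\zeta=z-\beta r\ll r$. The drag per unit Coulomb logarithm is $F_0=4\pi\rho_0(GM_\chi/v)^2$.

A linear wave is reversible and leaves no heat. The heat comes from the shock that replaces the singularity on the cone. At large $r$ this shock is weak, and we can find it by the method of Landau and Whitham [18], which has also been applied to the wakes of planets in disks [19].

A wavelet of contrast $\delta$ travels at $c_s(1+\alpha\delta)$, where $\alpha=1+(\partial\ln c_s/\partial\ln\rho)_s>0$. Its angle to the axis obeys $v\sin\theta=c_s(1+\alpha\delta)$. To first order this gives $d\zeta/dr=-\kappa\delta$, with $\kappa=\alpha\mathcal M^2/\beta$. The wavelet that starts at $\zeta_0$ carries $\delta=A/\sqrt{r\zeta_0}$, and so lies at

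$$
\zeta=\zeta_0-2\kappa A\sqrt{r/\zeta_0}. \tag{13}
$$

The slope of a weak shock is the mean of the slopes of the wavelets on its two sides, $d\zeta/dr=-\kappa\delta/2$. Let $\zeta_0(r)$ label the wavelet that is just reaching the shock. Inserting (13) into this condition gives

$$
\frac{d}{dr}\left(2\sqrt{\zeta_0}-\frac{\kappa A\sqrt r}{\zeta_0}\right)=0 .
$$

The constant of integration records the flow near the hole and becomes negligible at large $r$, where $\zeta_0^{3/2}=\kappa A\sqrt r/2$. The shock strength is then

$$
\delta_s^3=\frac{2A^2}{\kappa r^2}=\frac{4(GM_\chi)^2}{\alpha\,c_s^2\,v^2\,r^2}. \tag{14}
$$

Both $\delta_s$ and $\zeta_0/r$ fall as $r^{-2/3}$, which justifies the expansions. The velocity that gravity induces ahead of the shock falls as $1/r$ and is a smaller effect.

A weak shock dissipates $\int T\,ds=\alpha c_s^2\delta_s^3/6$ per unit mass [18]. This equals the enthalpy that remains once the pressure has relaxed. The heat left at impact parameter $b$ is therefore

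$$
\boxed{\,h(b)\to\frac23\left(\frac{GM_\chi}{v\,b}\right)^2\,}\qquad(b\to\infty). \tag{15}
$$

Both $\alpha$ and $c_s$ have cancelled.

Energy conservation provides a check. The wave carries a drag $2\pi r\rho_0c_s^2\beta\mathcal M^{-2}\int\delta^2d\zeta$, which by (12) is $F_0$ per e-fold of $\zeta_0$. Since $\zeta_0\propto r^{1/3}$, the shock absorbs $F_0/3$ per e-fold of $r$. Equation (15) gives the same amount, $2\pi\rho_0b^2h=F_0/3$.

Thus, to logarithmic accuracy, one third of the work done by dynamical friction becomes heat and the rest leaves as sound. The logarithmic enhancement of the temperature used in [2] is absent at large $b$. We have not found (15) in earlier studies of nonlinear gaseous drag [20].

For our purposes, (15) shows that $\int h^2\rho\,dA$ converges. The Coulomb logarithm therefore drops out of $E$, which is dominated by impact parameters near the accretion radius $b_c=2GM_\chi/v^2$. So $E=\xi F_0$ for some number $\xi$ of order unity, where $F_0=\pi\rho_0b_c^2v^2$.

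The flow at $b\sim b_c$ has no closed form. We estimate $\xi$ from above using the Hoyle-Lyttleton picture [21], and neglect energy released near the horizon, as do [2–4]. Matter with $b<b_c$ is accreted. Matter with $b>b_c$ reaches the axis with transverse speed $vb_c/b$. There are three contributions to $E$.

First, we let each streamline keep all of its transverse energy as heat, $h=v^2b_c^2/2b^2$. This is three times (15). By the last inequality of (7) it contributes at most $0.20\,(v^2/2h_F)F_0$. In all cases below $v^2/2h_F<1.4$, so this is below $0.29F_0$.

Second, Bernoulli's theorem requires the heated matter to trail the hole at speed $v\,(1-\sqrt{1-b_c^2/b^2})$. Its kinetic energy integrates to $(\ln2-\frac12)F_0=0.19F_0$. We count all of it in $E_q$.

Third, some carbon burns in the shock before the pressure relaxes. We let all of it burn out to $b=\sqrt2\,b_c$, releasing $Q=2.8\times10^{17}$ erg/g. This adds $(Q/v^2)F_0<0.30F_0$ to $E_q$.

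The total is below $0.8F_0$, and we adopt $\xi=1$. If the matter with $b<b_c$ escaped accretion altogether, Bernoulli's theorem would limit its energy to $v^2+Q$ per unit mass, giving $\xi\le2.1$.

In cgs units $\phi_1h_F=6.2\times10^{38}\rho_0$. Condition (9) then says that ignition is impossible for $M_\chi<M_*$, where

$$
\boxed{\,M_*=\frac{1.47\times10^{22}\ {\rm g}}{\sqrt{B\xi}}\left(\frac{v}{10^9\ {\rm cm/s}}\right)\left(\frac{10^{26}\ {\rm erg\,g^{-1}s^{-1}}}{\epsilon_*}\right)^{1/2}} \tag{16}
$$

The floor scales as the square root of the conductivity and inversely with the carbon fraction. Table I evaluates it for central transits through the stellar models of [6]. The speed follows from hydrostatic equilibrium,

$$
v^2=\frac{2GM_{\rm WD}}{R_{\rm WD}}+\frac{m_ec^2}{m_u}\left(\sqrt{1+x^2}-1\right).
$$

At $M_\chi=M_*$ the conduction time $\rho_0h_Fb_c^2/\phi_1$ exceeds the sound crossing time $b_c/c_s$ by a factor between about 30 and 600. This supports the use of (1).

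| $M_{\rm WD}/M_\odot$ | $\rho_c$ (g/cm³) | $R_{\rm WD}$ (km) | $v$ ($10^9$ cm/s) | $y_*$ | $\epsilon_*$ (erg/g/s) | $M_*$ (g) | $\Gamma_{\max}$ (Gyr⁻¹) |
|---|---|---|---|---|---|---|---|
| 0.95 | $2.35\times10^7$ | 6240 | 1.07 | 0.92 | $3.9\times10^{25}$ | $2.5\times10^{22}$ | $1.2\times10^{-3}$ |
| 1.02 | $3.94\times10^7$ | 5600 | 1.19 | 0.85 | $7.9\times10^{26}$ | $6.2\times10^{21}$ | $4.2\times10^{-3}$ |
| 1.08 | $5.62\times10^7$ | 5200 | 1.28 | 0.80 | $5.8\times10^{27}$ | $2.5\times10^{21}$ | $9.8\times10^{-3}$ |
| 1.15 | $9.83\times10^7$ | 4570 | 1.44 | 0.69 | $1.2\times10^{29}$ | $6.0\times10^{20}$ | $3.5\times10^{-2}$ |

*Table I. The mass floor (16) and the rate ceiling (18), for $B=\xi=1$ and equal masses of carbon and oxygen. The maximum that defines $\epsilon_*$ is attained at $y=y_*$.*

It remains to ask whether a detonation can escape before the pressure relaxes, as proposed in [4]. That work compares $b_c$ with the induction length on the innermost escaping streamline, where gravity has already accelerated and compressed the gas. This tests whether that streamline burns. To explode the star, however, the front must also survive in ambient matter. Two estimates indicate that it does not.

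First, take the $1.02\,M_\odot$ star with $M_\chi=M_*$, and a normal shock running into ambient matter at the full speed $v$. The jump conditions for our equation of state, which has adiabatic index $4/3$, give a compression of 3.6 and a temperature of $5\times10^9$ K. By (5), carbon then burns at a rate $2\times10^{10}\ {\rm s^{-1}}$. Over the flow time $b_c/v=5\times10^{-13}$ s, about one percent is consumed. The fraction is below ten percent in every row of table I. This also supports our allowance for prompt burning.

Second, a curved detonation fails unless its radius is far larger than its reaction zone [22]. For blast initiation in carbon-oxygen matter, Dursi and Timmes [23] found required sizes of thousands of detonation thicknesses, or tens of centimeters to hundreds of meters. A fast projectile acts as a line blast whose energy per unit length is its drag [24]. The shock therefore exceeds the detonation speed $D\approx1.1\times10^9$ cm/s only within a radius of order $(F_0/\rho_0D^2)^{1/2}$. Requiring this radius to reach even 10 cm gives

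$$
M_\chi\gtrsim\frac{vD\times10\ {\rm cm}}{\sqrt{4\pi}\,G}\approx5\times10^{25}\ {\rm g}. \tag{17}
$$

This is an order of magnitude estimate, and we quote it as $10^{25}$ g. It lies four orders of magnitude above the minimum mass in the conservative analysis of [4].

## IV. Constraints

A floor on the mass gives a ceiling on the ignition rate, because heavier black holes are rarer. Let $\rho_\chi$ be the density of black holes and $u$ their speed far from the star. Those of mass $M_\chi$ reach a distance $R$ from the stellar center at the rate $(\rho_\chi/M_\chi)\,\pi R^2v(R)^2/u$. Ignition at $R$ requires $M_\chi\ge M_*(R)$. For every mass function, the ignition rate is therefore at most

$$
\frac{\rho_\chi}{u}\,\max_R\frac{\pi R^2v(R)^2}{M_*(R)} .
$$

Table I shows that $\epsilon_*$ falls at least as fast as $\rho_0^{5.4}$ when the density decreases. Near the center $\rho_0\simeq\rho_ce^{-R^2/L^2}$, with $L^2=3c_s^2/2\pi G\rho_c$, and $v$ decreases outward. The maximum of $R^2e^{-2.7R^2/L^2}$ is $L^2/2.7e$. In terms of central values,

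$$
\Gamma_{\max}\simeq0.43\,\frac{\rho_\chi}{u}\,\frac{L^2v^2}{M_*}. \tag{18}
$$

Table I lists this for $\rho_\chi=0.4$ GeV/cm³ and $u=200$ km/s, using $c_s^2=m_ec^2x^2/(6m_u\sqrt{1+x^2})$.

The first class of observations is the survival of individual stars. In 10 Gyr, a nearby white dwarf of up to $1.08\,M_\odot$ suffers at most 0.1 igniting transits. At $1.15\,M_\odot$ the number is at most 0.35. The mere existence of these stars cannot exclude black hole dark matter, whatever its mass function.

The second class is the supernova rate. The bound of [2] came mainly from stars of $0.85$–$1.0\,M_\odot$ struck by black holes of $10^{20}$–$10^{22}$ g. Table I shows that these stars cannot be ignited below $6\times10^{21}$ g.

We can also bound the rate for all black hole masses at once. Following [2], take $5\times10^8$ white dwarfs above $0.85\,M_\odot$, exposed to the local dark matter density. Place them all between $0.85$ and $1.08\,M_\odot$, roughly where carbon-oxygen cores give way to oxygen-neon cores, with any distribution that does not rise with mass. Assign to each star the ceiling of the next heavier model in table I. The mean rate is then at most $4.4\times10^{-3}$ Gyr⁻¹, or 0.22 supernovae per century. This is below the observed 0.3–0.4 per century used in [2], so those inputs give no constraint. The margin is modest, and a higher dark matter density or a population of heavier carbon-rich stars could change the comparison. The bound of [4] relies on direct detonation at $10^{21}$–$10^{22}$ g, which conflicts with (17).

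The floor also tests the proposal that black holes cause observed supernovae. The fit of [5] has a narrow mass function peaked at $1.3\times10^{21}$ g, progenitors of $0.9$–$1.1\,M_\odot$ with carbon fraction 0.3, and a local ignition time of about 0.3 Gyr. For that composition our floors rise by a factor $5/3$. Even the $1.08\,M_\odot$ star then requires $4\times10^{21}$ g, and its ignition time is at least 170 Gyr.

Similarly, most of the models of [6] without Kelvin-Helmholtz mixing are ignited at a density of $1.3\times10^7$ g/cm³, following [3]. At that density $\epsilon_*=1.0\times10^{24}$ erg/g/s and $v\gtrsim10^9$ cm/s, so $M_*\approx1.4\times10^{23}$ g or more. This is over fifteen times the upper edge, $4\times10^{-12}M_\odot$, of the mass window quoted in [6]. Switching off the instabilities does not make these ignitions possible within that window.

There are limits to these conclusions. Equation (9) is proved for the model (1)–(8), and (15) is the leading term at large $b$. The value of $\xi$ and the detonation threshold are physical estimates, and $B$ has not been computed for a fully turbulent wake. Closing the factor of fifteen just quoted would, however, require $B\xi\gtrsim200$.

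We also do not claim that our floor exceeds the thresholds obtained in [3] when mixing is assumed to be efficient. Its advantage is that it needs no such assumption. Finally, the floor weakens at high density. At $1.26\,M_\odot$, equation (16) gives only $3\times10^{19}$ g, and the conduction and sound crossing times become comparable. For the heaviest white dwarfs we thus add only the argument against detonation to the analysis of [3].

## V. Conclusions

Far from its track, a supersonic black hole heats matter according to the universal law (15). The resulting wake goes out whenever (9) holds, regardless of how it is stirred across the track. For white dwarfs of about a solar mass, these results give a floor near $10^{22}$ g on the mass of an igniting black hole. They also give a ceiling on the ignition rate that applies to every mass function. We do not restore the exclusions of [2]. We find instead that these stars are harder to ignite than current bounds and supernova scenarios require.

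The floor is not the true threshold. We allowed fresh fuel to be present everywhere and credited the flow with the least possible conduction. Accounting for fuel depletion or turbulent transport should raise it. A simulation of the nonreactive flow within a few accretion radii would fix $\xi$, and (15) provides an exact limit against which such a simulation can be checked.

Condition (9) does not refer to gravity. It applies equally to the tracks of Q-balls and of composite dark matter, for which $E_*$ is a minimum energy loss per unit length needed to start a flame. It would be useful to revisit the white dwarf bounds on those candidates with this criterion.
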